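\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsthm,amsfonts,amsmath,amscd}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inv}{^{-1}}
\newcommand{\cH}{\mathcal{H}}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\area}{area}

\title[Blow-analytic classification in two variables]
{A short proof of the blow-analytic classification of plane function germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koike and Parusi\'nski proved that the blow-analytic type of a real analytic
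function germ of two variables, its minimal resolution and its real tree model
determine one another, and that the equivalence is realised by a cascade
homeomorphism. We give a short proof of this theorem, based on three
observations. The complex self-intersection numbers can be read from a real
resolution. The contact order of two arcs can be read from the area between
them. Two isomorphic real trees are joined by linear interpolation of their
Puiseux coefficients.
\end{abstract}

\maketitle

The topological type of a complex plane curve singularity is encoded both in
its minimal resolution and in the Puiseux expansions of its branches. For real
analytic functions, Kuo \cite{kuo} proposed blow-analytic equivalence as the
substitute for topological equivalence. Koike and Parusi\'nski \cite{KP} showed
that in two variables it has the same two descriptions. The purpose of this
paper is to give a simpler proof of their theorem.

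\begin{thm}[Koike--Parusi\'nski]\label{main}
For non-zero real analytic germs $f,g:(\R^2,0)\to(\R,0)$ the following are
equivalent:
\begin{enumerate}
\item there is a blow-analytic homeomorphism $h$ with $f=g\circ h$;
\item the minimal resolutions of $f$ and $g$ are weakly isomorphic;
\item $f$ and $g$ have isomorphic real tree models.
\end{enumerate}
Moreover, every $h$ as in {\rm (1)} is cascade.
\end{thm}

We prove both the oriented and the non-oriented version. We also show that in
(2) it does not matter whether one asks for an analytic isomorphism or only for
a homeomorphism. The terms in (2) and (3) are defined in subsections
\ref{resolutions} and \ref{model}.

\subsection{Blow-analytic equivalence}
A proper surjective analytic map $\sigma:X\to S$ of nonsingular real analytic
surfaces is a \emph{real modification} if it extends to a holomorphic map of
complexifications that is an open embedding outside a closed nowhere dense set.
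A homeomorphism germ $h$ of $(\R^2,0)$ is \emph{blow-analytic} if
$h\circ\mu=\tilde\mu\circ\Phi$ for some real modifications $\mu,\tilde\mu$ of
$(\R^2,0)$ and some analytic isomorphism
$\Phi:(M,\mu\inv(0))\to(\tilde M,\tilde\mu\inv(0))$ of their sources.

One has to know that $\mu$ and $\tilde\mu$ are compositions of point
blowings-up. In section \ref{modifications} we get this by restricting the map
to the curves of a pencil.

\subsection{Cascade homeomorphisms}
We call $h$ \emph{cascade} if it fits in a commutative diagram
\begin{equation}\label{cascade}
\begin{CD}
M_k @>b_k>> M_{k-1} @>>> \cdots @>>> M_1 @>b_1>> (\R^2,0)\\
@V\Phi VV @VVh_{k-1}V @. @VVh_1V @VVhV\\
\tilde M_k @>\tilde b_k>> \tilde M_{k-1} @>>> \cdots @>>> \tilde M_1
@>\tilde b_1>> (\R^2,0)
\end{CD}
\end{equation}
whose horizontal arrows are point blowings-up and whose vertical arrows are
homeomorphisms, $\Phi$ being an analytic isomorphism.

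The real surface sees the self-intersection of an exceptional curve only modulo
$2$, which leaves room for the non-cascade homeomorphisms of Kobayashi and Kuo
\cite{KK}. Our first observation, Lemma \ref{key}, is that the multiplicities
of a function confine this number to an interval of length one. The parity then
determines it. So $\Phi$ preserves the $(-1)$-curves, and \eqref{cascade} is
obtained by contracting them one at a time. This replaces the two-case
recognition of the first exceptional curve in \cite[\S3]{KP}. The Fukui
invariants used there are not needed either.

\subsection{Real tree model}
A cascade homeomorphism changes areas, and distances to the origin, by bounded
factors. Hence it preserves contact orders, and this gives
(1)$\Rightarrow$(3). For the converse we interpolate linearly between the
Puiseux coefficients of the two trees, and check that the resulting family of
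curves is equisingular. In neither direction do we compute the effect of a
blowing-up on contact orders, on signs of coefficients or on the tree. These
computations are the core of \cite[\S\S4--6]{KP}.

\subsection{Earlier work}
We know of no proof of the whole theorem other than that of \cite{KP}. We use
none of the results of that paper, but we owe several ideas to it. The sum in
Lemma \ref{key} appears modulo $2$ in \cite[Lemma 3.3]{KP}, for germs with
definite leading form. Describing the tree by horns, and multiplicities by the
growth of $f$ on them, comes from \cite[\S7]{KP} and \cite{KP2}.

The estimates \eqref{metric} are in \cite[\S5]{KP}. Birbrair, Fernandes,
Gaffney and Grandjean \cite{BFGG} reproved the invariance of contact orders
from the two divisors behind these estimates, using local normal forms and a
case analysis. We use instead the growth of area, an invariant familiar from
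metric singularity theory \cite{BB}. The implication (2)$\Rightarrow$(1) is due
to Fukui \cite[Proposition 7.2]{fukui}. Trivialising a resolved family by a
vector field is Kuo's method \cite{kuo}, and the simultaneous resolution of
equisingular curves goes back to Zariski \cite{zariski}.

Apart from the elementary theory of blowings-up and Puiseux series, we rely
only on the classical results stated in subsection \ref{classical}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Resolutions}\label{resolutions}
A \emph{tower} is a finite composition $\mu:(M,K)\to(\R^2,0)$ of blowings-up of
real points lying over $0$. Here $K=\mu\inv(0)$, and $M$ is a germ along $K$.
A tower is a \emph{resolution} of $f$ if $f\circ\mu$ is normal crossings, that
is, locally a monomial times a unit. The components of the zero set $Z$ of
$f\circ\mu$ are then the exceptional circles and finitely many germs of smooth
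arcs. Each has a multiplicity, the order of $f\circ\mu$ along it. Blowing up
only the points where the function is not normal crossings produces the
\emph{minimal} resolution. Every other resolution is obtained from it by
further blowings-up.

\begin{defn}
Let $\mu$ and $\tilde\mu$ be resolutions of $f$ and $g$. A \emph{weak
homeomorphism} is a homeomorphism $\Phi:(M,K)\to(\tilde M,\tilde K)$ that
matches the components of $Z$ with those of $\tilde Z$, preserving
multiplicities, and such that $f\circ\mu$ and $g\circ\tilde\mu\circ\Phi$ have
the same sign everywhere. It is a \emph{weak isomorphism} if it is also an
analytic isomorphism.
\end{defn}

Any homeomorphism $(M,K)\to(\tilde M,\tilde K)$ descends to $(\R^2,0)$. We say
that it preserves orientation if the descended map does. An analytic
isomorphism $\Phi$ lifts to the blowings-up of $p$ and $\Phi(p)$, so we may
always lengthen two isomorphic towers simultaneously.

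In the non-oriented sense, each condition of Theorem \ref{main} means that its
oriented version holds for $f$ and one of $g(x,y)$, $g(-x,y)$. \emph{From now
on we treat the oriented case.}

\subsection{Classical results}\label{classical}

\begin{thm}[Cartan \cite{cartan}, Grauert \cite{grauert}]\label{AB}
A second countable real analytic manifold embeds analytically as a closed
submanifold of some $\R^d$. Every coherent analytic sheaf on it is generated by
its global sections and has vanishing first cohomology.
\end{thm}

Consider complex branches at $0\in\C^2$ that are not tangent to the $x$-axis.
The \emph{coincidence exponent} of two of them is the maximum of
$\ord(\lambda-\lambda')$ over their respective Puiseux roots $x=\lambda(y)$,
$x=\lambda'(y)$.

\begin{thm}[{see \cite[\S8.4]{BK}, \cite[Chapters 3 and 4]{wall}}]
\label{complex}
Resolve a finite union of such branches by blowing up the origin and then,
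repeatedly, the points where the total transform is not normal crossings. The
characteristic exponents of the branches and their pairwise coincidence
exponents determine the pattern of this process: which branches and which
exceptional curves pass through each centre, and the multiplicities of the
branches there.
\end{thm}

\subsection{Constructing blow-analytic homeomorphisms}

\begin{lem}\label{flow}
Let $t:\mathcal M\to I$ be an analytic submersion of a $3$-manifold onto an
open interval $I\supset[0,1]$. Let $F$ be an analytic function on $\mathcal M$
that near each of its zeros is a unit times $u^\alpha v^\beta$, for some local
coordinates $(u,v,t)$. Let $\mathcal K$ be a union of components of $F\inv(0)$
that is proper over $I$. Then there is an analytic family of isomorphisms of
the fibres $\Phi_t:(M_0,K_0)\to(M_t,K_t)$, $0\le t\le1$, with
$\Phi_0=\mathrm{id}$, that preserves $F$ and each component of $F\inv(0)$.
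\end{lem}

\begin{proof}
Absorbing the unit in $u$ or $v$, we get charts where
$F=\pm u^\alpha v^\beta$. Replace $\mathcal M$ by their union. In each chart
the vector field $w=\partial/\partial t$ satisfies $w(t)=1$ and $w(F)=0$. The
differences of these fields form a cocycle in the coherent sheaf of vector
fields that annihilate $t$ and $F$. By Theorem \ref{AB} there is a global
analytic $w$ with $w(t)=1$ and $w(F)=0$. The second equation makes $w$ tangent
to each component of $F\inv(0)$. As $\mathcal K$ is proper over $I$, the flow
of $w$ exists near $K_0$ up to time $1$.
\end{proof}

\begin{proof}[Proof of {\rm (2)$\Rightarrow$(1)}]
Let $\Phi$ be a weak isomorphism. If $K$ is a point, first blow it up on both
sides. We have $g\circ\tilde\mu\circ\Phi=\eta\cdot(f\circ\mu)$ for a positive
analytic function $\eta$. Apply Lemma \ref{flow} to
$F=(1-t+t\eta)(f\circ\mu)$ and $\mathcal K=K\times I$. Then
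$g\circ\tilde\mu\circ\Phi\circ\Phi_1=f\circ\mu$, and $\Phi\circ\Phi_1$ descends
to the required $h$.
\end{proof}

The next lemma is stated in \cite[Remark 1.4]{KP}, with an argument based on
the Nash isotopy lemma. Here is a direct proof.

\begin{lem}\label{smoothing}
Weakly homeomorphic resolutions are weakly isomorphic.
\end{lem}

\begin{proof}
Let $\Phi$ be a weak homeomorphism. If $Z$ has no crossing point, it is a
smooth arc in $(\R^2,0)$ or the exceptional circle of a single blowing-up, and
the claim is clear. Otherwise, removing the crossing points of $Z$ cuts $K$
into open intervals, each of which has two sides.

On each component of $Z$ choose an analytic isomorphism onto its $\Phi$-image
that agrees with $\Phi$ at the crossing points and runs in the same direction.
These form a map $\psi:Z\to\tilde Z$. Embed $\tilde M$ in $\R^d$, and let $r$
be the analytic retraction of a tubular neighbourhood onto it. Since $Z$ has
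normal crossings, $\psi$ extends locally to analytic maps into $\R^d$. By
Theorem \ref{AB} it extends to an analytic map $\Theta:M\to\R^d$, and finitely
many global functions $\theta_1,\dots,\theta_l$ generate the ideal of $Z$ near
$K$. For $c\in(\R^d)^l$ put
$$\Psi_c=r\circ\Big(\Theta+\sum\theta_jc_j\Big).$$
All these maps extend $\psi$.

For $z\in K$ let $C_z$ be the set of $c$ such that $d\Psi_c(z)$ is invertible
and matches the sides of the interval through $z$, or the quadrants if $z$ is a
crossing point, in the same way as $\Phi$. At a crossing point $d\Psi_c(z)$ is
determined by $\psi$, and every $c$ qualifies. At any other point the condition
prescribes the sign of a non-constant affine function of $c$. So each $C_z$ is
convex and non-empty, and the condition $c\in C_z$ is open in $(z,c)$.

A partition of unity gives a continuous choice $c(z)\in C_z$ on $K$. By
Weierstrass approximation we may take $c$ analytic on $M$. Letting $c$ vary
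does not affect the formula for $d\Psi_c$ on $K$, where the $\theta_j$ vanish.
Thus $\Psi_c$ is a local isomorphism along $K$ that maps $K$ bijectively to
$\tilde K$, and so is an isomorphism of germs. It acts on components and
quadrants as $\Phi$ does. Hence it preserves multiplicities, signs and
orientation.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Real modifications}\label{modifications}

The following is the local form of \cite[Theorem 0.2]{KP}. For complex
surfaces, factorisation theorems of this kind go back to Hopf \cite{hopf}. The
choice of $a$ below is the classical one, made also in \cite{KP}.

\begin{prop}\label{factor}
Let $\sigma:X\to S$ be a real modification and $p\in S$. Over a neighbourhood
of $p$, $\sigma$ is a finite composition of blowings-up of points lying over
$p$.
\end{prop}

\begin{proof}
The complexification $\sigma_\C$ is injective on the set of its regular points.
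Indeed, two regular points with the same image would have disjoint
neighbourhoods mapped isomorphically onto the same open set. Then $\sigma_\C$
could not be injective on any dense open set.

Let $q$ be a critical point of $\sigma_\C$, and write $\sigma_\C=(a,b)$ in
coordinates centred at $\sigma_\C(q)$. We claim that \emph{the ideal $(a,b)$ is
principal at $q$}. After a linear change, $da(q)=0$. Let $a',b'$ be the
quotients of $a,b$ by their greatest common divisor, and suppose that both
vanish at $q$. The curves $b'=ca'$, $c\in\C$, pass through $q$, and no two
share a branch. So one of them has a branch on which $a\cdot\Jac\sigma_\C$
vanishes only at $q$. On the normalisation of this branch $a$ has order at
least $2$, and $b=ca$. Hence two distinct regular points have the same image.
This contradiction proves the claim.

The zero set of a generator of $(a,b)$ is a curve through $q$ contracted by
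$\sigma_\C$, and it lies in the critical curve. As $q$ is arbitrary,
$\sigma_\C$ is locally constant on its critical curve. By properness, the set
of critical values of $\sigma$ is locally finite.

We now use induction on the maximal order of $\Jac\sigma$ at the points of the
compact set $\sigma\inv(p)$. Suppose that this fibre contains a regular point,
and let $s:W\to X$ be a local inverse. Then $s\circ\sigma$ is the identity at
the regular points of $\sigma\inv(W)$, hence on all of $\sigma\inv(W)$. So
$\sigma$ is an isomorphism over $W$.

Otherwise the claim gives $\sigma=\pi\circ\sigma'$, where $\pi$ is the
blowing-up of $p$. The map $\sigma'$ is proper with dense image, hence
surjective. Its complexification is an open embedding on the regular set of
$\sigma_\C$. So $\sigma'$ is a real modification. By the chain rule
$\Jac\sigma'$ has smaller order than $\Jac\sigma$ at each point of
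$\sigma\inv(p)$. Apply the inductive hypothesis at the finitely many critical
values of $\sigma'$ on $\pi\inv(p)$; over its other points $\sigma'$ is an
isomorphism.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of (1)$\Rightarrow$(2) and of the cascade property}

Let $\mu$ be any tower and $E$ one of its exceptional curves. Denote by
$m(E)\ge1$ the order of $f\circ\mu$ along $E$, and by $-e(E)$ the
self-intersection of $E$ in the complexified tower. Thus $e(E)-1$ is the number
of later centres that lie on $E$ or its strict transforms. If $e(E)=1$, the
blowing-up that creates $E$ can be performed last, so contracting $E$ gives a
shorter tower.

\begin{lem}\label{key}
Let $\rho(E)=\sum m(E')/m(E)$, summed over the exceptional curves $E'\ne E$
that meet $E$. Then
$$\rho(E)\le e(E)\le\rho(E)+1,$$
and $e(E)$ is odd if and only if the circle $E$ is one-sided in $M$.
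\end{lem}

\begin{proof}
In the complexified tower the divisor of $f\circ\mu$ is $C+\sum m(E')E'$, where
$C$ is the strict transform of the divisor of $f$ and $E'$ runs over all
exceptional curves. A principal divisor has intersection number zero with $E$,
so
$$C\cdot E=m(E)\,\big(e(E)-\rho(E)\big).$$
We need $0\le C\cdot E\le m(E)$. The first inequality is clear. When $E$ is
created by blowing up $p$, the number $C\cdot E$ is the multiplicity at $p$ of
the strict transform, while $m(E)$ is that of the total transform. So the
second inequality holds at that moment, and later blowings-up do not increase
$C\cdot E$.

A new exceptional circle is one-sided, and each blowing-up of one of its points
switches it between one-sided and two-sided. This gives the parity.
\end{proof}

\begin{cor}\label{contract}
Let $\Phi:(M,K)\to(\tilde M,\tilde K)$ be a homeomorphism of towers that
matches the exceptional curves. Suppose that, for each $E$, the order of
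$f\circ\mu$ along $E$ equals that of $g\circ\tilde\mu$ along $\Phi(E)$. Then
$e(\Phi(E))=e(E)$. In particular, if $e(E)=1$, then $\Phi$ descends to a
homeomorphism with the same properties between the towers obtained by
contracting $E$ and $\Phi(E)$.
\end{cor}

\begin{proof}
The integers $e(E)$ and $e(\Phi(E))$ have the same parity and lie in the same
interval of length one.
\end{proof}

\begin{cor}\label{iscascade}
If $h$ is blow-analytic and $f=g\circ h$ for non-zero analytic germs $f,g$
vanishing at $0$, then $h$ is cascade.
\end{cor}

\begin{proof}
By Proposition \ref{factor}, $h$ comes from an analytic isomorphism $\Phi$ of
towers, and $f\circ\mu=g\circ\tilde\mu\circ\Phi$. Apply Corollary
\ref{contract} to the exceptional curves of $\mu$, from the last to the first.
\end{proof}

\begin{prop}\label{minimal}
If some resolutions of $f$ and $g$ are weakly homeomorphic, then their minimal
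resolutions are weakly isomorphic.
\end{prop}

\begin{proof}
Let $\Phi$ be a weak homeomorphism, and suppose that one of the resolutions,
say $\mu$, is not minimal. Then it has a curve $E$ with $e(E)=1$ created at a
normal crossings point. So $E$ meets the rest of $Z$ in one or two points, and
$m(E)=\alpha+\beta$, where $\alpha,\beta$ are the multiplicities of the
components met ($\beta=0$ if there is only one). By Corollary \ref{contract}
all this holds for $\Phi(E)$ too.

Contract $\Phi(E)$ to a point. The components that met it become smooth curves
with distinct tangents. So the pull-back of $g$ is divisible there by
$u^\alpha v^\beta$, in suitable coordinates. Its multiplicity at this point is
$\alpha+\beta$, hence the quotient is a unit. Thus $\Phi$ descends to a weak
homeomorphism of shorter resolutions. Repeat until both are minimal, and apply
Lemma \ref{smoothing}.
\end{proof}

Now assume (1). Lengthen the towers given by Proposition \ref{factor} until
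$f\circ\mu=g\circ\tilde\mu\circ\Phi$ is normal crossings. Then $\Phi$ is a weak
isomorphism, and Proposition \ref{minimal} gives (2).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Demi-branches and cascade homeomorphisms}

A \emph{demi-branch} $\gamma$ is the germ of the image of $\{\tau\ge0\}$ under
a non-constant analytic arc $(\R,0)\to(\R^2,0)$. Its \emph{multiplicity}
$n(\gamma)$ is the least order of such an arc. The demi-branches are cyclically
ordered, clockwise. If $\gamma$ is not tangent to the $x$-axis, it consists of
the points
$$\varepsilon\cdot(\lambda(y),y),\quad y\ge0,\qquad
\lambda(y)=\sum_{\alpha\ge1}a_\alpha y^\alpha,$$
for a unique sign $\varepsilon=\pm1$ and a unique real convergent Puiseux
series $\lambda$. We write $\gamma=(\varepsilon,\lambda)$. Then $n(\gamma)$ is
the least common denominator of the exponents of $\lambda$. The
\emph{characteristic exponents} are those at which the common denominator of
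the partial sums increases.

The \emph{contact order} $O(\gamma,\delta)$ of $\gamma=(\varepsilon,\lambda)$
and $\delta=(\varepsilon',\lambda')$ is $\ord(\lambda-\lambda')$ if
$\varepsilon=\varepsilon'$, and $1$ otherwise. We write $\asymp$ for equality
up to a factor bounded between two positive constants. If $S,S'$ are the two
regions bounded by $\gamma\ne\delta$, and $B_r$ is the disc of radius $r$, then
\begin{equation}\label{area}
\min\{\area(S\cap B_r),\area(S'\cap B_r)\}\asymp r^{1+O(\gamma,\delta)}.
\end{equation}
Indeed, if the tangent directions differ, both areas are of order $r^2$. If
they agree, the smaller area is comparable to
$\int_0^r|\lambda-\lambda'|\,dy$. In particular $O$ does not depend on the
coordinates.

Finally, define $\nu_f(\gamma)$ by $|f(p)|\asymp\|p\|^{\nu_f(\gamma)}$ for
$p\in\gamma$, with $\nu_f(\gamma)=\infty$ if $f$ vanishes on $\gamma$.

\begin{prop}\label{contact}
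A cascade homeomorphism $h$ satisfies
\begin{equation}\label{metric}
\|h(p)\|\asymp\|p\|,\qquad|\Jac h(p)|\asymp1\qquad(p\ne0).
\end{equation}
It permutes the demi-branches, and preserves their multiplicities and contact
orders.
\end{prop}

\begin{proof}
Let $\mu=b_1\circ\dots\circ b_k$ in \eqref{cascade}, and let $E_i$ be the curve
created by $b_i$. Locally, $\|\mu\|^2$ and $\Jac\mu$ are units times monomials
in the equations of the $E_i$. Their orders $\kappa_i$ and $\omega_i$ along
$E_i$ are given by $\kappa_1=2$, $\omega_1=1$ and
$$\kappa_i=\sum\kappa_j,\qquad\omega_i=1+\sum\omega_j\qquad(i>1),$$
where the sums run over the $E_j$ through the centre of $b_i$. The $h_i$ match
the centres and the curves of the two rows, so the lower row gives the same
numbers. As $K$ is compact, \eqref{metric} follows.

Analytic arcs lift through point blowings-up. So $h$ and $h\inv$ send analytic
arcs to analytic arcs, of the same order by \eqref{metric}. Contact orders are
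preserved by \eqref{area} and \eqref{metric}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Real tree model and horns}

\subsection{The model}\label{model}
We recall the real version, given in \cite[\S6]{KP}, of the tree of Kuo and Lu
\cite{kuolu}. Take positively oriented coordinates in which the leading form of
$f$ does not vanish at $(1,0)$. For $\varepsilon=\pm1$ and $y\ge0$ write
$$f(\varepsilon x,\varepsilon y)=\text{unit}\cdot\prod_i(x-\lambda_i(y)).$$
There are $\mult_0f$ \emph{roots} $\lambda_i$ for each $\varepsilon$, counted
with repetition. They are complex Puiseux series of order at least $1$. The
\emph{truncation} of a series at $\xi\ge1$ is the sum of its terms of exponent
at most $\xi$.

A \emph{real bunch} is a non-empty set consisting of all the roots, for one
$\varepsilon$, with a given real truncation at a given $\xi$. Its
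\emph{multiplicity} is the number of its roots. Its \emph{height} is the least
$\ord(\lambda_i-\lambda_j)$ among them, possibly $\infty$.

The \emph{real tree model} $\R T(f)$ shows each real bunch as a trunk topped by
a bar, and records its multiplicity and height. The trunks of its maximal
proper real sub-bunches stand on this bar, in the order of their coefficients
at that height. If the height is a characteristic exponent of some root of the
bunch, the signs ($+$, $-$ or $0$) of these coefficients are recorded. The
maximal real bunches stand on a ground circle of height $1$, at their tangent
directions. The model also records $\mult_0f$, and the sign of $f$ in each
\emph{sector} between consecutive such directions. If there are no such
directions, there is a single sector. An (oriented) isomorphism of models
preserves all these data, including the cyclic order. Replacing $f$ by
$f(-x,y)$ gives the mirror image, with the orders and the signs of coefficients
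reversed.

\subsection{Horns}
For a real $\xi\ge1$, the \emph{horn} of height $\xi$ around $\gamma$ is
$$H(\gamma,\xi)=\{\delta:O(\gamma,\delta)>\xi\}.$$
(The horns of \cite{KP} correspond to the non-strict inequality.) If
$\gamma=(\varepsilon,\lambda)$, the horn $U=H(\gamma,\xi)$ consists of the
demi-branches with the same $\varepsilon$ and the same truncation at $\xi$.
This truncation defines a demi-branch $c(U)$, the \emph{centre} of $U$. Let
$a(U)$ be its coefficient at $y^\xi$. We put:
\begin{itemize}
\item $n(U)=n(c(U))$;
\item $\sgn U=\sgn a(U)$ if $\xi$ is a characteristic exponent of $c(U)$, and
$\sgn U=0$ otherwise;
\item $m_f(U)=$ the number of roots, for this $\varepsilon$, whose truncation
at $\xi$ is that of $\lambda$.
\end{itemize}
Note that $n(U)$ is the least common denominator of the heights of the horns
$V\supset U$ with $\sgn V\ne0$. Note also that
\begin{equation}\label{order}
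\nu_f(\gamma)=\sum_i\ord(\lambda-\lambda_i)
=\mult_0f+\int_1^\infty m_f(H(\gamma,\xi))\,d\xi .
\end{equation}

\begin{lem}\label{intrinsic}
The numbers $n(U)$, $\sgn U$, $m_f(U)$ and $\mult_0f$ are determined by the
cyclic order and the functions $n$, $O$, $\nu_f$ on the demi-branches. In
particular they do not depend on the oriented coordinates.
\end{lem}

\begin{proof}
Let $U=H(\gamma,\xi)$. We have $n(U)=\min_Un$ and $\mult_0f=\min\nu_f$.

Consider the horns $V$ of height $\xi$ whose members have contact order at
least $\xi$ with $\gamma$. Then $\sgn U\ne0$ exactly when one of them has
$n(V)<n(U)$. This $V$ is the one with $a(V)=0$, and $\sgn U$ is positive
exactly when $U$ follows $V$ clockwise within $H(\gamma,1)$.

Finally, let $O(\gamma,\delta)=\xi'$ with $\xi'$ slightly larger than $\xi$. In
the sum \eqref{order} for $\nu_f(\delta)$, each root counted by $m_f(U)$
contributes $\xi'$, and each other root contributes a constant. So $m_f(U)$ is
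the slope of $\nu_f(\delta)$ as a function of $\xi'$.
\end{proof}

Let $\cH(f)$ be the set of horns with $m_f(U)>0$. Each of them defines a real
bunch. Those that define a given bunch form a chain, whose heights run from the
foot of its trunk (included) to its bar (excluded). We can have $\sgn U\ne0$
only at the foot of a trunk, because at a characteristic exponent a root
separates from one of its conjugates; there $\sgn U$ is the recorded sign. So
$\cH(f)$ is just $\R T(f)$ with its trunks parametrised by height.

An isomorphism of models is therefore the same as a bijection
$\varphi:\cH(f)\to\cH(g)$ preserving heights, inclusions, the cyclic order at
each height, $m$, $\sgn$ and the signs of the sectors, together with the
equality $\mult_0f=\mult_0g$. It then preserves $n$ as well.

\begin{proof}[Proof of {\rm (1)$\Rightarrow$(3)}]
By Corollary \ref{iscascade} and Proposition \ref{contact}, $h$ preserves $n$
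and $O$, and $\nu_g(h(\gamma))=\nu_f(\gamma)$. It also preserves the cyclic
order and the sign of the function. By Lemma \ref{intrinsic}, $U\mapsto h(U)$
is an isomorphism of models.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{End of proof of Theorem \ref{main}}

It remains to prove (3)$\Rightarrow$(2). We first realise the isomorphism of
trees by a homeomorphism.

\begin{prop}\label{realise}
For each isomorphism $\varphi:\cH(f)\to\cH(g)$ there is an orientation
preserving cascade homeomorphism $h$ such that $h(U)=\varphi(U)$ for all
$U\in\cH(f)$.
\end{prop}

\begin{proof}
If $\cH(f)$ is empty, take the identity. Otherwise rotate the two coordinate
systems so that the positive $x$-axes lie in corresponding sectors. The horns
of height $1$ come in antipodal pairs, so each of the half-planes $y>0$, $y<0$
contains half of them. Hence $\varphi$ preserves $\varepsilon$, and the linear
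order within each half-plane.

Let $N$ be a common denominator for all the roots of $f$ and $g$. In Steps 1--3
we use only heights in $\frac1N\Z$. A \emph{child} of a horn $V$ is a horn of
the next height that is contained in $V$ and belongs to the tree under
consideration.

\smallskip
\emph{Step 1. The other half of an arc.}
The complex branch through $\gamma=(\varepsilon,\sum a_\alpha y^\alpha)$
contains exactly one other demi-branch $\gamma^*$. Putting $y=\tau^n$, with
$n=n(\gamma)$, and replacing $\tau$ by $-\tau$, we find
\begin{equation}\label{star}
\gamma^*=\Big((-1)^n\varepsilon,\ \sum(-1)^{n(\alpha-1)}a_\alpha
y^\alpha\Big).
\end{equation}
For a horn $U$ of height $\xi$, let $U^*$ be the horn of height $\xi$ with
centre $c(U)^*$. Truncating the roots of a complex branch at $\xi$ gives the
roots of a single branch, its truncation. We have $U\in\cH(f)$ exactly when
$c(U)$ lies on the truncation of a branch of $f=0$. So $\cH(f)$ is stable under
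the involution $*$. By \eqref{star}, if $U$ is a child of $V$ and $n=n(U)$,
then
\begin{equation}\label{child}
\begin{gathered}
n(U^*)=n,\qquad a(U^*)=(-1)^{n(\xi-1)}a(U),\\
U^*\text{ is a child of }V^*\text{ if $n/n(V)$ is odd, and of $V$ otherwise.}
\end{gathered}
\end{equation}

We now prolong the tree. Whenever $V\in\cH(f)$ has no child $U$ with
$n(U)=n(V)$, adjoin all the higher horns around $c(V)$. There are finitely many
such $V$, since above some height $\cH(f)$ just follows the real roots. Call
the enlarged tree $T$. It is still stable under $*$, by \eqref{child}.

Enlarge $\cH(g)$ to $\tilde T$ in the same way. Then $\varphi$ extends to a
bijection $T\to\tilde T$ preserving heights, inclusions, $n$ and $\sgn$. It
also preserves the order of children, because a new child has $a=0$, while the
coefficients of its siblings are characteristic and keep their signs.

Every horn of $T$ has a child. So $T$ consists of all the horns around a finite
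set $\Gamma$ of demi-branches, namely the real roots and the centres $c(V)$
just used. The map $\varphi$ sends the horns around $\gamma\in\Gamma$ to the
horns around a demi-branch $\tilde\gamma$.

\smallskip
\emph{Step 2. $\varphi$ commutes with $*$.}
At height $1$, $*$ is the increasing bijection between the horns of the two
half-planes, so the claim holds. Suppose that it holds at the height of $V$.
Fix $n$, and let $S(V)$ be the set of children $U$ of $V$ with $n(U)=n$,
ordered by $a(U)$. By \eqref{child}, both $U\mapsto\varphi(U^*)$ and
$U\mapsto\varphi(U)^*$ map $S(V)$ bijectively onto the same set, either
$S(\varphi(V)^*)$ or $S(\varphi(V))$. Both are increasing or both are
decreasing. As the sets are finite, the two maps coincide.

\smallskip
\emph{Step 3. Interpolation.}
For $\gamma=(\varepsilon,\lambda)\in\Gamma$, with
$\tilde\gamma=(\varepsilon,\tilde\lambda)$, put
$$\gamma_t=\big(\varepsilon,(1-t)\lambda+t\tilde\lambda\big).$$
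For $U=H(\gamma,\xi)\in T$ put $U_t=H(\gamma_t,\xi)$. Its centre interpolates
between $c(U)$ and $c(\varphi(U))$, so it depends only on $U$.

At $t=0$ and $t=1$ the characteristic coefficients have the same signs. The
coefficients $a(U)$ of siblings are in the same order at these two values, as
are those of the horns of height $1$ in one half-plane. These finitely many
strict linear inequalities persist on an open interval $I\supset[0,1]$. So for
$t\in I$ the characteristic exponents of $\gamma_t$ are constant,
$n(U_t)=n(U)$, and $U\mapsto U_t$ is injective. Since \eqref{star} is linear in
the coefficients when $n$ is fixed, Step 2 gives $(U_t)^*=(U^*)_t$.

Let $\gamma,\delta\in\Gamma$, $U=H(\gamma,\xi)$ and $V=H(\delta,\xi)$. The
complex branches through $\gamma_t$ and $\delta_t$ have coincidence exponent
greater than $\xi$ exactly when their truncations at $\xi$ agree. This means
that $c(U_t)$ and $c(V_t)$ lie on the same complex branch, that is,
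$V_t\in\{U_t,(U_t)^*\}$, that is, $V\in\{U,U^*\}$. The last condition does not
involve $t$. So the coincidence exponents, finite or not, are constant.

Let $D_t$ be the union of the complex branches through the $\gamma_t$. By
Theorem \ref{complex}, the resolution of $D_t$ has the same pattern for all
$t\in I$.

\smallskip
\emph{Step 4. Trivialisation.}
The product $P(x,y,t)$ of the Weierstrass polynomials of the distinct branches
of $D_t$ is real analytic. Each branch has a real parametrisation that is
analytic in $(\tau,t)$ and injective in the complex variable $\tau$.

Blow up the $t$-axis. The multiplicity $k$ of a branch is constant, so its
parametrisation is $\tau^k(A,B)$ with $(A,B)(0,t)\ne(0,0)$. It therefore lifts
analytically in $(\tau,t)$, and the point $\tau=0$ describes a real analytic
section over $I$. Each centre of the resolution lies on a branch, and the
pattern is constant. So we can repeat this argument, blowing up such sections,
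until all the $D_t$ are resolved. The zero set of the pull-back of $P$ then
consists of smooth surfaces, submersive over $I$, that cross normally in each
fibre. The same is true of its complexification, so the pull-back is locally a
unit times $u^\alpha v^\beta$, in coordinates $(u,v,t)$.

Lemma \ref{flow} now gives a continuous family of blow-analytic homeomorphisms
$h_t$ with $h_0=\mathrm{id}$ and $P(h_t(p),t)=P(p,0)$. They preserve
orientation, and they are cascade by Corollary \ref{iscascade}. They respect
each branch, so $h_t(\gamma)=\gamma_t$ by continuity.

Put $h=h_1$. By Proposition \ref{contact},
$h(H(\gamma,\xi))=H(\tilde\gamma,\xi)$ for all $\gamma\in\Gamma$ and all real
$\xi\ge1$. Neither tree branches between two consecutive heights in
$\frac1N\Z$, so $h(U)=\varphi(U)$ for every $U\in\cH(f)$.
\end{proof}

\begin{proof}[Proof of {\rm (3)$\Rightarrow$(2)}]
Take $h$ from Proposition \ref{realise}. It permutes the horns and maps
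$\cH(f)$ onto $\cH(g)$, so $m_g(h(U))=m_f(U)$ for every horn $U$. By
\eqref{order},
\begin{equation}\label{same}
\nu_g(h(\gamma))=\nu_f(\gamma)\qquad\text{for every demi-branch }\gamma .
\end{equation}

Let $\Phi$ be an analytic isomorphism of towers that induces $h$. Lengthen the
towers until the product of $F=f\circ\mu$ and $G=g\circ\tilde\mu\circ\Phi$ is
normal crossings. Near a point of $K$, both $F$ and $G$ are then units times
monomials in the same coordinates $u,v$. By \eqref{same} and \eqref{metric}
they have the same order along each of the arcs $(\tau,\tau)$ and
$(\tau,\tau^2)$. So the two monomials are equal.

Thus $G/F$ is a unit near the connected set $K$. It is positive, because $h$
maps each sector of $f$ to the corresponding sector of $g$. Hence $\Phi$ is a
weak isomorphism of resolutions, and Proposition \ref{minimal} gives (2). This
completes the proof of Theorem \ref{main}.
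\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
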